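\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm]{geometry}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{leftmargin=0.9cm,label={\rm(\roman*)},itemsep=4pt,topsep=4pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Elementary proofs for the Cherednik kernel]
{Elementary proofs of the Helgason--Johnson theorem and the BC to A limit for the Cherednik kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C67; Secondary 33C52, 43A90}
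\keywords{Root systems, Cherednik operators, bounded eigenfunctions, maximum principle}

\begin{document}

\begin{abstract}
Brennecken proved that the Cherednik kernel is bounded exactly when the real part of its spectral parameter lies in the convex hull of the Weyl group orbit of $\rho$. We derive this theorem directly from the first order equations which define the kernel, for all integral root systems and all non-negative multiplicities, with the order of the Weyl group as uniform bound. The necessity of the condition has so far rested on Harish-Chandra expansions at arbitrary spectral parameters. Here it follows from one integration by parts. Sufficiency comes from a maximum principle. The same principle gives a short proof of Brennecken's limit transition from type BC to type A, together with a rate of convergence.
\end{abstract}

\maketitle

\section*{Introduction}
The hypergeometric function $F_k$ of Heckman and Opdam \cite{HO87} extends the spherical functions of non-compact Riemannian symmetric spaces to arbitrary multiplicities $k\ge0$ on a root system $R$ in a Euclidean space $\fa$. It is the mean, over the Weyl group $W$, of the Cherednik kernel $G_k$ constructed by Opdam \cite{O95}. Helgason and Johnson \cite{HJ69} showed that the bounded spherical functions are those with spectral parameter in $C(\rho)+i\fa$, where $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ and $C(\rho)$ is the convex hull of $W.\rho$. Narayanan, Pasquale and Pusti \cite[Theorem 4.2]{NPP14} extended this to $F_k$. For the kernel itself, Brennecken \cite[Theorem 4.2]{B24} proved that
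\begin{equation}\label{main}
G_k(\lambda,\cdot)\text{ is bounded}\quad\Longleftrightarrow\quad\lambda\in C(\rho)+i\fa,
\end{equation}
with a bound independent of $\lambda$. The purpose of this paper is an elementary proof of this theorem. We quote only the existence, uniqueness and analyticity of $G_k$ and the symmetry $F_k(w\lambda,\cdot)=F_k(\lambda,\cdot)$.

The difficult implication in \eqref{main} is ``$\Rightarrow$''. In \cite{B24} it is deduced from the main theorem of \cite{NPP14}. That proof starts from the Harish-Chandra expansion for generic $\lambda$. It locates the poles of the series coefficients and of the $c$-function, removes them by a polynomial factor, differentiates in $\lambda$ to reach an arbitrary parameter, and then analyses the leading terms. We use none of these steps. Instead we integrate the eigenvalue equation of a \emph{single} Cherednik operator against the eigenfunction and a weight. The weight is the usual product of hyperbolic sines, truncated at a large height and tilted by a small exponential. For each root, the truncation produces a term supported far from the wall, while the tilt confines the reflection term to a neighbourhood of the wall. The two terms therefore do not add up, and this gives exactly the support function of $C(\rho)$. Conjugation by the untruncated weight is standard in Heckman--Opdam theory, and exponential weights in $L^2$ estimates go back to Carleman and Agmon. To our knowledge, their use for \eqref{main} is new.

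For ``$\Leftarrow$'' we reduce to the vertices $w\rho$ of $C(\rho)$, as is done in \cite{NPP14,B24}. At the vertices, \cite{B24} uses Sahi's recurrence relations. These are not needed: as Schapira observed in \cite[Section 2]{S09}, the positive function $G_k(w\rho,\cdot)$ is controlled by its $W$-mean. The required inequalities for $G_k$ are known. Positivity and $|G_k(\lambda,\cdot)|\le G_k(\Re\lambda,\cdot)$ are due to Schapira \cite[Section 3.1]{S08}. Log-convexity in $\lambda$ follows from the positive integral representation of McSwiggen and Sahi \cite{MS26}, for which Langen \cite{L26} has given a fixed point proof. We obtain all of these inequalities in a few lines from one maximum principle. It is a variant of Schapira's method, which builds on work of de Jeu and Opdam; compare also \cite[Lemma 2.8]{L26}.

This principle also yields the second main result of \cite{B24}, the limit transition from type $\mathrm{BC}_n$ to type $\mathrm A_{n-1}$. The proof in \cite{B24} follows the scheme of R\"osler, Koornwinder and Voit \cite{RKV13} for $F_k$: it identifies limits of Heckman--Opdam polynomials with Jack polynomials and then applies the theorems of Montel and Carlson. We check instead that the expected limit, plus an explicit correction, almost solves the equations of type BC. This is the perturbed test function device of homogenization theory, cf.\ \cite{E89}. It gives an error bound as well. For $F_k$ and three one-parameter families of multiplicities, R\"osler and Voit \cite{RV16} had obtained error bounds from integral representations.

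Section 1 contains the notation, the maximum principle and the inequalities for $G_k$. The theorem \eqref{main} is proved in Section 2. Section 3 treats the limit transition and is independent of Section 2.

\section{A maximum principle for the Cherednik operators}
Let $R$ be an integral root system in the Euclidean space $(\fa,\ip\cdot\cdot)$. It need not be reduced and need not span $\fa$. We write $\alpha^\vee=2\alpha/\ip\alpha\alpha$, $s_\alpha x=x-\ip\alpha x\alpha^\vee$ and $s_\alpha f=f\circ s_\alpha$, and we extend $\ip\cdot\cdot$ bilinearly to $\fa_\C$. Fix a positive system $R_+$ and a $W$-invariant function $k:R\to[0,\infty)$. Unless indicated otherwise, sums and products over $\alpha$ run through $R_+$. The Cherednik operators are
\[
D_\xi=\partial_\xi-\ip\rho\xi+\sum_\alpha k_\alpha\ip\alpha\xi\frac{1-s_\alpha}{1-e^{-\ip\alpha x}},\qquad \xi\in\fa,\qquad\rho=\frac12\sum_\alpha k_\alpha\alpha .
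\]
The following basic facts are the only ones which we take from the literature; see \cite[Theorem 3.15]{O95} and the summary in \cite[Sections 2 and 3.1]{S08}.

\begin{theorem}[Heckman, Opdam]\label{Opdam}
For each $\lambda\in\fa_\C$ there is exactly one analytic function $G_\lambda=G_k(\lambda,\cdot)$ on $\fa$ with $G_\lambda(0)=1$ and $D_\xi G_\lambda=\ip\lambda\xi G_\lambda$ for all $\xi\in\fa$. It is jointly analytic in $(\lambda,x)$. The mean $F_\lambda(x)=\frac1{\#W}\sum_{w\in W}G_\lambda(wx)$ satisfies $F_{w\lambda}=F_\lambda$ for all $w\in W$.
\end{theorem}

This is usually stated when $R$ spans $\fa$. In general $D_\xi=\partial_\xi$ for $\xi\perp R$, so $G_\lambda$ is the kernel on $\operatorname{span}R$ times an exponential on $R^\perp$, and the statement carries over.

We shall apply $D_\xi+\ip\rho\xi$ at the point $x$ in the direction $\xi=x$. Thus, if $u$ is differentiable at $x$, put
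\[
\E u(x)=\frac{d}{dt}\Big|_{t=1}u(tx)+\sum_\alpha a_\alpha(x)\bigl(u(x)-u(s_\alpha x)\bigr),\qquad a_\alpha(x)=\frac{k_\alpha\ip\alpha x}{1-e^{-\ip\alpha x}}\ge0,
\]
where $a_\alpha=k_\alpha$ on $\alpha^\perp$. Then
\begin{equation}\label{radial}
\E G_\lambda(x)=\ip{\lambda+\rho}{x}\,G_\lambda(x).
\end{equation}
For complex-valued $f\in C^1(\fa)$, the inequality $\Re(\bar f\,s_\alpha f)\le|f|\,|s_\alpha f|$ and $a_\alpha\ge0$ give
\begin{equation}\label{kato}
\E|f|\le\frac{\Re(\bar f\,\E f)}{|f|}\qquad\text{wherever }f\ne0 .
\end{equation}

\begin{lemma}\label{max}
Let $A,b\ge0$ and $r>0$, and let $u:\fa\to\R$ be continuous with $u(0)=0$. Suppose that at each point $x$ with $|x|\le r$ and $u(x)>0$, the function $u$ is differentiable and
\[
\E u(x)\le|x|\,(Au(x)+b).
\]
Then $u(x)\le b\,e^{(A+1)|x|}$ for $|x|\le r$.
\end{lemma}

\begin{proof}
Let $x$ be a maximum point of $v=e^{-(A+1)|\cdot|}u$ on the closed ball of radius $r$. We may assume $v(x)>0$, so that $x\ne0$. Maximality gives $u(x)\ge u(s_\alpha x)$ and $\frac d{dt}\big|_{t=1}v(tx)\ge0$. Hence $\E u(x)\ge(A+1)|x|u(x)$, and the hypothesis yields $v(x)\le u(x)\le b$.
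\end{proof}

\begin{proposition}\label{convex}
The Cherednik kernel has the following properties.
\begin{enumerate}
\item $G_\mu>0$ for $\mu\in\fa$.
\item If $\lambda\in\fa_\C$ and $\Re\lambda=\sum_j\theta_j\mu_j$ is a convex combination of points $\mu_j\in\fa$, then $|G_\lambda|\le\prod_jG_{\mu_j}^{\theta_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts we use Lemma \ref{max} with $b=0$ and arbitrary $r$.
\begin{enumerate}
\item By uniqueness, $G_\mu$ is real. Put $A=|\mu+\rho|$ and $u=e^{-A|x|}-G_\mu$. Where $u>0$, equation \eqref{radial} gives
\[
\E u=\ip{\mu+\rho}xu-\bigl(A|x|+\ip{\mu+\rho}x\bigr)e^{-A|x|}\le A|x|u .
\]
Hence $u\le0$, that is, $G_\mu\ge e^{-A|x|}$.
\item Let $v=\prod_jG_{\mu_j}^{\theta_j}$. The inequality of arithmetic and geometric means gives $s_\alpha v/v\le\sum_j\theta_j\,s_\alpha G_{\mu_j}/G_{\mu_j}$, and so
\[
\frac{\E v}{v}\ge\sum_j\theta_j\frac{\E G_{\mu_j}}{G_{\mu_j}}=\ip{\Re\lambda+\rho}x .
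\]
By \eqref{radial} and \eqref{kato}, we have $\E|G_\lambda|\le\ip{\Re\lambda+\rho}x|G_\lambda|$ where $G_\lambda\ne0$. Thus $u=|G_\lambda|-v$ satisfies $\E u\le|\Re\lambda+\rho|\,|x|\,u$ where $u>0$. Hence $u\le0$.\qedhere
\end{enumerate}
\end{proof}

\section{Bounded eigenfunctions and the Helgason--Johnson theorem}
The next lemma takes the place of the asymptotic analysis in \cite{NPP14}. Its proof uses only the definition of $D_\xi$.

\begin{lemma}\label{strip}
Let $\xi\in\fa\setminus\{0\}$ and $z\in\C$. If $D_\xi f=zf$ for some bounded $f\in C^1(\fa)$ with $f\not\equiv0$, then
\[
|\Re z|\le\frac12\sum_\alpha k_\alpha|\ip\alpha\xi| .
\]
\end{lemma}

\begin{proof}
Roots with $k_\alpha=0$ are omitted from all sums and products. Put $t_\alpha=\frac12\ip\alpha x$ and $b_\alpha=\frac12k_\alpha\ip\alpha\xi$. Since $2/(1-e^{-2t})=1+\coth t=e^t/\sinh t$, we have
\[
D_\xi=\partial_\xi+\sum_\alpha b_\alpha\Bigl(\coth t_\alpha-\frac{e^{t_\alpha}}{\sinh t_\alpha}\,s_\alpha\Bigr).
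\]
Let $T>0$. Let $\eta\ne0$ be a point of the open positive chamber, so small that all the numbers $c_\alpha=2\ip\eta{\alpha^\vee}$ lie in $(0,1)$. Define
\[
\omega(x)=e^{-\ip\eta x-2|\eta||x|}\prod_\alpha\bigl(\sinh\min\{|t_\alpha|,T\}\bigr)^{k_\alpha},\qquad g=\omega f .
\]
Then $g$ is continuous, $g\not\equiv0$ and $g=O(e^{-|\eta||x|})$. Apart from the factor $e^{-\ip\eta x}$ the weight is $W$-invariant, so $\omega=e^{-c_\alpha t_\alpha}s_\alpha\omega$. Multiplying $zf=D_\xi f$ by $\omega$, we obtain, away from the origin and the hyperplanes $t_\alpha\in\{0,\pm T\}$,
\begin{equation}\label{conj}
zg=\partial_\xi g+\Bigl(\ip\eta\xi+2|\eta|\frac{\ip x\xi}{|x|}\Bigr)g+\sum_\alpha b_\alpha\Bigl(\mathbf 1_{\{|t_\alpha|>T\}}\coth t_\alpha\cdot g-\frac{e^{(1-c_\alpha)t_\alpha}}{\sinh t_\alpha}\,s_\alpha g\Bigr).
\end{equation}
We multiply \eqref{conj} by $\bar g$, take real parts and integrate over $\fa$.

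All terms are absolutely integrable. Indeed, $\bar g\,s_\alpha g=O(|t_\alpha|^{2k_\alpha}e^{-2|\eta||x|})$ with $k_\alpha>0$, and its coefficient is $O(1+|t_\alpha|^{-1})$. The coefficients of $|g|^2$ are bounded. The remaining term $\Re(\bar g\,\partial_\xi g)=\frac12\partial_\xi|g|^2$ is then integrable by \eqref{conj}. Its integral is zero, because on almost every line parallel to $\xi$ the function $|g|^2$ is continuous, is $C^1$ outside a finite set, and tends to $0$ at both ends.

The function $\Re(\bar g\,s_\alpha g)$ is invariant under $s_\alpha$, whereas $t_\alpha$ changes sign. Under the integral we may therefore replace $e^{(1-c_\alpha)t_\alpha}/\sinh t_\alpha$ by its even part
\[
\frac{\sinh((1-c_\alpha)t_\alpha)}{\sinh t_\alpha}=e^{-c_\alpha|t_\alpha|}\,\frac{1-e^{-2(1-c_\alpha)|t_\alpha|}}{1-e^{-2|t_\alpha|}}\in\bigl[0,e^{-c_\alpha|t_\alpha|}\bigr].
\]
Moreover $\int e^{-c_\alpha|t_\alpha|}|g|\,|s_\alpha g|\,dx\le\int e^{-c_\alpha|t_\alpha|}|g|^2\,dx$ by the Cauchy--Schwarz inequality. Altogether,
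\[
|\Re z|\int_\fa|g|^2\,dx\le\int_\fa\Bigl(3|\eta||\xi|+\sum_\alpha|b_\alpha|\Bigl[\mathbf 1_{\{|t_\alpha|>T\}}\coth T+e^{-c_\alpha|t_\alpha|}\Bigr]\Bigr)|g|^2\,dx .
\]
The square bracket is at most $1$ for $|t_\alpha|\le T$, and at most $\coth T+e^{-c_\alpha T}$ for $|t_\alpha|>T$. As $\coth T>1$, it follows that
\[
|\Re z|\le3|\eta||\xi|+\sum_\alpha|b_\alpha|\bigl(\coth T+e^{-c_\alpha T}\bigr).
\]
Now let $T\to\infty$, and afterwards $\eta\to0$.
\end{proof}

\begin{theorem}\label{HJ}
Let $R$ be an integral root system, $k\ge0$ and $\lambda\in\fa_\C$. The following are equivalent:
\begin{enumerate}
\item $G_k(\lambda,\cdot)$ is bounded on $\fa$.
\item $\lambda\in C(\rho)+i\fa$.
\end{enumerate}
In this case $|G_k(\lambda,x)|\le\#W$ for all $x\in\fa$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): The function $\xi\mapsto\frac12\sum_\alpha k_\alpha|\ip\alpha\xi|$ is $W$-invariant and equals $\ip\rho\xi$ on the closed positive chamber. Its value at any $\xi$ is therefore $\ip{w\rho}\xi$ for some $w\in W$. Lemma \ref{strip} with $f=G_\lambda$ and $z=\ip\lambda\xi$ gives
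\[
\ip{\Re\lambda}\xi\le\max_{w\in W}\ip{w\rho}\xi\qquad\text{for all }\xi\in\fa .
\]
So no hyperplane strictly separates $\Re\lambda$ from the compact convex set $C(\rho)$, and $\Re\lambda\in C(\rho)$.

(ii) $\Rightarrow$ (i): Since $D_\xi1=-\ip\rho\xi$, we have $G_{-\rho}=F_{-\rho}=1$. As $-\rho\in W.\rho$, it follows that $F_{w\rho}=1$ for all $w\in W$. By Proposition \ref{convex}\,(i),
\[
0<G_{w\rho}(x)\le\sum_{w'\in W}G_{w\rho}(w'x)=\#W .
\]
Now $\Re\lambda$ is a convex combination of the points $w\rho$, so Proposition \ref{convex}\,(ii) gives $|G_\lambda|\le\#W$.
\end{proof}

\begin{remark}
Theorem \ref{HJ} contains \cite[Theorem 4.2]{B24}, which is stated for $k>0$ with a constant $C_k$ in place of $\#W$. The necessity statement of \cite{NPP14} assumes only that the mean $F_\lambda$ is bounded. That statement is neither used nor reproved here.
\end{remark}

\section{Limit transition from $\mathrm{BC}_n$ to $\mathrm A_{n-1}$}
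In $\R^n$ with its standard basis we take the positive systems
\[
\mathrm{BC}_n^+=\{e_i,2e_i\mid1\le i\le n\}\cup\{e_i\pm e_j\mid i<j\},\qquad\mathrm A_{n-1}^+=\{e_j-e_i\mid i<j\}.
\]
The multiplicity $\kappa=(k_1,k_2,k_3)\ge0$ on $\mathrm{BC}_n$ has the values $k_1,k_2,k_3$ on $e_i$, $2e_i$, $e_i\pm e_j$, and $\mathrm A_{n-1}$ carries the multiplicity $k_3$. We denote the two kernels on $\R^n$ by $G^{\mathrm{BC}}_\kappa$ and $G^{\mathrm A}_{k_3}$, and the two Weyl vectors by $\rho^{\mathrm{BC}}(\kappa)$ and $\rho^{\mathrm A}(k_3)$. Functions of one variable act on vectors componentwise. Let $\sigma_i$ be the sign change of $x_i$, and let $s_{ij}$ be the transposition of $x_i$ and $x_j$.

For $\lambda\in\C^n$, the function $G^{\mathrm{BC}}_\kappa(-\lambda-\rho^{\mathrm{BC}}(\kappa),\cdot)$ is annihilated by the operators
\[
L_i=D^{\mathrm{BC}}_{e_i}+\ip{\rho^{\mathrm{BC}}(\kappa)}{e_i}+\lambda_i=M_i+k_1P_i+k_2Q_i,
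\]
where
\[
M_i=\partial_i+\lambda_i+k_3\sum_{\alpha=e_p\pm e_q,\ p<q}\ip\alpha{e_i}\frac{1-s_\alpha}{1-e^{-\ip\alpha x}},\qquad P_i=\frac{1-\sigma_i}{1-e^{-x_i}},\qquad Q_i=\frac{2(1-\sigma_i)}{1-e^{-2x_i}} .
\]
These three operators do not involve $k_1$ or $k_2$. They preserve joint smoothness in $(\lambda,x)$, since $(f-s_\alpha f)(x)=\ip\alpha x\int_0^1\partial_{\alpha^\vee}f(x-t\ip\alpha x\alpha^\vee)\,dt$. Put $y_i=\cosh^2\frac{x_i}2$ and $\tau_i=\tanh\frac{x_i}2$. The expected limit $g$ and its correction $h$ are
\[
g(x)=G^{\mathrm A}_{k_3}(\lambda-\rho^{\mathrm A}(k_3),\log y),\qquad h=\sum_{i=1}^n\tau_ip_i,\quad\text{where }\ p_i=\lambda_ig+k_3\sum_{j>i}(g-s_{ij}g).
\]

\begin{lemma}\label{corrector}
For $1\le i\le n$ we have $P_ig=Q_ig=0$ and $M_ig=(1+\tau_i)p_i=P_ih$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider regular $x$. The functions $g$ and $p_j$ are even in every variable. Hence $P_ig=Q_ig=0$ and
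\[
P_ih=\frac{2\tau_ip_i}{1-e^{-x_i}}=(1+\tau_i)p_i .
\]
Let $H=G^{\mathrm A}_{k_3}(\lambda-\rho^{\mathrm A}(k_3),\cdot)$. In the operator $D^{\mathrm A}_{e_i}$ at the point $\log y$, the coefficient of $k_3(1-s_{ij})$ is $\frac{y_i}{y_i-y_j}-\mathbf 1_{\{j>i\}}$. The eigenvalue equation of $H$ therefore reads
\begin{equation}\label{typeA}
(\partial_iH)(\log y)+k_3\sum_{j\ne i}\frac{y_i}{y_i-y_j}(g-s_{ij}g)=p_i .
\end{equation}
In $M_ig$, the reflections in $e_i-e_j$ and $e_i+e_j$ both act as $s_{ij}$. So the coefficient of $k_3(g-s_{ij}g)$ is
\[
\mathbf 1_{\{j>i\}}+\tfrac12\coth\tfrac{x_i-x_j}2+\tfrac12\coth\tfrac{x_i+x_j}2=\mathbf 1_{\{j>i\}}+\frac{\sinh x_i}{\cosh x_i-\cosh x_j}=\mathbf 1_{\{j>i\}}+\frac{\tau_iy_i}{y_i-y_j}.
\]
Also $\partial_ig=\tau_i(\partial_iH)(\log y)$. Thus $M_ig$ equals $p_i$ plus $\tau_i$ times the left side of \eqref{typeA}.
\end{proof}

\begin{theorem}\label{limit}
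Let $k_3\ge0$ and $r>0$. There is a constant $C=C(n,k_3,r)$ such that
\[
\Bigl|G^{\mathrm{BC}}_\kappa\bigl(-\lambda-\rho^{\mathrm{BC}}(\kappa),x\bigr)-G^{\mathrm A}_{k_3}\bigl(\lambda-\rho^{\mathrm A}(k_3),\log\cosh^2\tfrac x2\bigr)\Bigr|\le C\,\frac{1+k_2}{k_1}
\]
for all $k_1>0$, $k_2\ge0$ and all $\lambda\in\C^n$, $x\in\R^n$ of norm at most $r$. In particular, the difference tends to $0$ locally uniformly in $(\lambda,x)$ if $k_1+k_2\to\infty$ and $k_1/k_2\to\infty$, where $k_2=0$ is allowed.
\end{theorem}

\begin{proof}
Let $f=G^{\mathrm{BC}}_\kappa(-\lambda-\rho^{\mathrm{BC}}(\kappa),\cdot)-g+h/k_1$. Then $f(0)=0$, and Lemma \ref{corrector} gives $L_if=(M_ih+k_2Q_ih)/k_1$. The functions $h$, $M_ih$ and $Q_ih$ are continuous in $(\lambda,x)$ and independent of $k_1,k_2$. For the operator $\E$ of $(\mathrm{BC}_n^+,\kappa)$ we have $\sum_ix_iL_if=\E f+\ip\lambda xf$. Hence, for $|\lambda|,|x|\le r$,
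\[
|\E f(x)|\le|x|\bigl(r|f(x)|+b\bigr),\qquad b=C_0\,\frac{1+k_2}{k_1},
\]
with $C_0$ depending only on $n,k_3,r$. By \eqref{kato}, Lemma \ref{max} applies to $u=|f|$ and gives $|f(x)|\le b\,e^{(r+1)r}$. The difference to be estimated is $f-h/k_1$, so the bound follows. Finally, the two limit conditions imply $k_2/k_1\to0$ and $k_1\to\infty$.
\end{proof}

\begin{remark}
The convergence statement is the limit transition of \cite[Theorem 6.1]{B24}. Section 6 of that paper displays the positive system $\{e_i-e_j\mid i<j\}$ for type A, but its formulas require the opposite system, which we have used. The choice matters for $k_3>0$. For instance, if $n=2$ and $\lambda=(-k_3,1+k_3)$, then $H(x)=e^{x_2}$, and this is not a joint eigenfunction for the other choice. Taking $k_2=0$ gives the limit for type $\mathrm B_n$, and averaging over the Weyl group gives the limit of the hypergeometric functions in \cite[Theorem 5.1]{RKV13}, both with the error bound above.
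\end{remark}

\end{document}
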